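\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{O^*}
\newcommand{\ind}{\operatorname{ind}}

\title{A Short Proof that $k$-List-Coloring is Faster than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Zamir's theorem that, for every fixed~$k$, the $k$-list-coloring problem on $n$-vertex graphs can be solved in $\Oh((2-\varepsilon_k)^n)$ time with $\varepsilon_k>0$, whatever the size of the palette. This includes $k$-coloring, for which Pratt found an independent proof. Both earlier algorithms are randomized and call earlier coloring algorithms as black boxes. Ours is deterministic, and consists of one greedy packing of stars and two rearrangements of the inclusion--exclusion formula.
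\end{abstract}

\section{Introduction}

Deciding whether the vertices of a graph can be properly colored with $k$ colors is a classical NP-complete problem for each $k\geq3$. Lawler~\cite{Law76} showed that it can be solved in time $O(2.45^n)$ regardless of~$k$, and Bj\"orklund, Husfeldt and Koivisto~\cite{BHK09} brought this down to $\Oh(2^n)$ by inclusion--exclusion. Their method also handles \emph{list coloring}, where every vertex must take a color from its own list. In \emph{$k$-list-coloring} each list has at most $k$ colors, while the total number of colors is unrestricted.

For a long time a base smaller than two was known only for a few values of~$k$: first for $k\leq4$ (see~\cite{BE05}), and then for $k=5,6$~\cite{Zam21}. In July 2026, Zamir~\cite{Zam26} and Pratt~\cite{Pra26} independently obtained such a base for $k$-coloring for every~$k$, using randomized algorithms. Zamir's result extends to $k$-list-coloring. We reprove it in this full generality and without randomness, which was left as a question in~\cite{Zam26}.

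\begin{theorem*}
For every $k\in\mathbb N$ there is an $\varepsilon_k>0$ such that $k$-list-coloring over an arbitrary palette, and hence $k$-coloring, can be solved deterministically in $\Oh((2-\varepsilon_k)^n)$ time.
\end{theorem*}

The main contribution is the simplicity of the proof. Both earlier proofs invoke the algorithm of~\cite{Zam21} for graphs with many low-degree vertices, which in turn rests on a subset-removal lemma. To this Zamir adds the Extensions-Sum algorithm of~\cite{Zam23} and four layers of sampling: a seed set, a family of stars, a partition of the palette, and a subfamily of the stars. Pratt adds trimmed subset convolution, an enumeration of color-class sizes, a randomized branching procedure, a seed set, and an averaging lemma followed by more sampling. In our proof a single greedy procedure replaces the seed, the sampling of stars and the removal lemma. It leaves only two special cases, each solved in a few lines from the inclusion--exclusion formula. No earlier result on coloring is used without proof.

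\paragraph{Other related works.}
Savings for bounded-degree graphs, obtained by evaluating inclusion--exclusion on a sparse family of sets, go back to Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK10}. The latest bounds for $k=3,4$ are due to Yamano and Shibuya~\cite{YS26}. Recent manuscripts by OpenAI and by Anthropic claim deterministic subexponential algorithms for $k$-SAT; we know them through the accounts in~\cite{KPSXZ26,YS26}. If correct, they give $2^{o(n)}$ time for $k$-list-coloring by the standard encoding, which is far stronger than the theorem above. Nothing here depends on those claims.

\section{Overview}\label{sec:overview}

The inclusion--exclusion formula for list coloring has $2^n$ terms. It can be evaluated exponentially faster in two situations:
\begin{enumerate}[label=(\Roman*)]
\item linearly many vertices have small, pairwise disjoint closed neighborhoods;
\item there are linearly many disjoint pairs of vertices in which the two lists have no common color.
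\end{enumerate}
We prove by induction on $j$ that an instance is easy as soon as \emph{some constant fraction} of its lists have size at most~$j$. For $j=0$ there is an empty list, and $j=k$ gives the theorem.

Let $S$ be the set of vertices with lists of size at most~$j$. Suppose we can assign to half of the vertices $v\in S$ a neighbor $z(v)$, in such a way that two requirements hold. The set $Z$ of assigned neighbors is small, and the edges $vz(v)$ split into matchings of linear size. Fix a coloring~$c$, and say that $v$ is \emph{hit} if $c(z(v))$ is in the list of~$v$. If a noticeable fraction of the vertices are hit, then guessing the colors on $Z$ shortens their lists, and induction applies. Otherwise one of the matchings has almost no hit vertices. We guess those few, and for every other $v$ in the matching we delete the list of $v$ from the list of~$z(v)$. This keeps $c$ valid and leads to~(II).

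We look for the assignment greedily. If the search gets stuck, then all but a few vertices have boundedly many neighbors in the unassigned part of~$S$. Guessing the colors of those few leads to~(I).

Much of this outline comes from earlier work. Up to constants, (I) is a special case of~\cite[Theorem~1.3]{Zam21}. The factorization behind (II) is the two-block case of Extensions-Sum~\cite{Zam23}. From~\cite{Zam26} we take the random partition of the palette, the use of stars and of induction on list size, and the distinction between neighbors colored inside and outside a vertex's list. Guessing a small set of colors before calling a low-degree algorithm appears in both~\cite{Zam26} and~\cite{Pra26}. What we add is the packing in Lemma~\ref{lem:packing} and the form of the induction. They allow one family of stars, built without reference to any coloring, to serve all three cases.

\subsection{Organization and reading guide}
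Section~\ref{sec:background} fixes notation and proves (I) and~(II). Section~\ref{sec:general} contains the packing lemma and the induction. These two sections form the complete proof. Section~\ref{sec:discussion} lists open problems, and Appendix~\ref{sec:constants} estimates~$\varepsilon_k$.

\section{Background}\label{sec:background}

Throughout, $k\geq2$ is fixed and $G=(V,E)$ has $n\geq1$ vertices. We write $N(v)$ for the set of neighbors of~$v$, and $N[v]=N(v)\cup\{v\}$. Logarithms are binary, and $\Oh$ hides factors polynomial in the input size. We use the standard bound $\sum_{i\leq\gamma t}\binom ti\leq2^{H(\gamma)t}$ for $0<\gamma\leq1/2$, where $H$ is the binary entropy function.

\subsection{List coloring and fixing colors}

An \emph{instance} is a graph $G$ with a list $L(v)$ of at most $k$ colors at each vertex. Empty lists are allowed. The \emph{palette} is $P=\bigcup_vL(v)$, so $|P|\leq kn$. A \emph{coloring} picks $c(v)\in L(v)$ for every $v$ so that adjacent vertices get different colors.

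Let $Z\subseteq V$, and choose $\varphi(z)\in L(z)$ for each $z\in Z$. To \emph{fix $Z$ according to~$\varphi$}, first replace each $L(z)$ by $\{\varphi(z)\}$. Then, for each $z\in Z$, delete $\varphi(z)$ from the lists of all neighbors of~$z$. Finally delete all edges that meet~$Z$. The new instance still has $n$ vertices, and its colorings are exactly the old colorings that extend~$\varphi$. There are at most $k^{|Z|}$ ways to fix~$Z$.

\subsection{Inclusion--exclusion}

For $X\subseteq V$, let $\ind(X)$ be the number of independent subsets of~$X$, including the empty set. Then $\ind(\varnothing)=1$ and
\begin{equation}\label{eq:rec}
 \ind(X)=\ind(X\setminus\{u\})+\ind(X\setminus N[u])\qquad\text{for any }u\in X.
\end{equation}
Hence $\ind$ can be tabulated on all subsets of a set $Y$ in $\Oh(2^{|Y|})$ time. For $a\in P$ and $Q\subseteq P$, put
\[
 V_a=\{v:a\in L(v)\},\qquad F_Q(X)=\prod_{a\in Q}\ind(X\cap V_a),\qquad F=F_P .
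\]
These integers are at most $2^{kn}$, so arithmetic on them takes polynomial time.

\begin{lemma}[Bj\"orklund, Husfeldt and Koivisto~\cite{BHK09}]\label{lem:ie}
The instance is colorable if and only if
\[
 \Sigma:=\sum_{X\subseteq V}(-1)^{|X|}F(X)\neq0 .
\]
\end{lemma}

\begin{proof}
Consider tuples $(I_a)_{a\in P}$ of independent sets with $I_a\subseteq V_a$. The number $F(X)$ counts those whose union lies in~$X$. A tuple with union $Y$ thus contributes $\sum_{Y\subseteq X\subseteq V}(-1)^{|X|}$ to~$\Sigma$, which is $(-1)^n$ if $Y=V$ and zero otherwise. The color classes of a coloring form a tuple with union~$V$. Conversely, such a tuple gives a coloring: assign to $v$ any $a$ with $v\in I_a$.
\end{proof}

\subsection{Main tool I: Disjoint small neighborhoods}

An isolated vertex of $G[X]$ contributes a known factor to $F(X)$, so many terms of $\Sigma$ can be merged.

\begin{lemma}[Small neighborhoods]\label{lem:small}
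Given a set $M$ of vertices whose closed neighborhoods are pairwise disjoint and have size at most~$d$, colorability can be decided in $\Oh(2^{n-|M|/2^d})$ time.
\end{lemma}

\begin{proof}
Call $Y\subseteq V$ \emph{reduced} if $Y\cap N[v]\neq\{v\}$ for every $v\in M$. This excludes one pattern on each of $|M|$ disjoint sets. So the reduced sets can be listed in polynomial time each, and their number is at most
\[
 2^n(1-2^{-d})^{|M|}\leq2^{n-|M|/2^d}.
\]
For reduced $Y$, let $M_Y=\{v\in M:Y\cap N[v]=\varnothing\}$. Every $X\subseteq V$ is uniquely of the form $Y\cup J$ with $Y$ reduced and $J\subseteq M_Y$; namely, $J=\{v\in M:X\cap N[v]=\{v\}\}$ and $Y=X\setminus J$. The vertices of $J$ are isolated in $G[X]$, and adding an isolated vertex doubles the number of independent sets. Therefore
\[
 \ind(X)=2^{|J|}\ind(Y),\qquad F(X)=F(Y)\prod_{v\in J}2^{|L(v)|}.
\]
The first identity and~\eqref{eq:rec} express $\ind$ at a nonempty reduced set through its values at two smaller reduced sets. We can thus tabulate $\ind$ on the reduced sets in order of size. After that, the first identity gives any value of $\ind$, and hence of~$F$, in polynomial time. Summing the second identity over $J$ with signs gives
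\[
 \Sigma=\sum_{Y\text{ reduced}}(-1)^{|Y|}F(Y)\prod_{v\in M_Y}\bigl(1-2^{|L(v)|}\bigr),
\]
which we evaluate term by term.
\end{proof}

\subsection{Main tool II: Pairs with disjoint lists}

If two sets of vertices use separate parts of the palette, then the sums over their subsets can be taken separately.

\begin{lemma}[Disjoint lists]\label{lem:pairs}
Given distinct vertices $u_1,\dots,u_m$ and distinct vertices $v_1,\dots,v_m$ with $L(u_i)\cap L(v_i)=\varnothing$ for every~$i$, colorability can be decided in $\Oh(2^{n-m/4^k})$ time.
\end{lemma}

\begin{proof}
Reject if some list is empty. In a uniformly random partition $P=Q\mathbin{\dot\cup}R$, each index $i$ satisfies $L(u_i)\subseteq Q$ and $L(v_i)\subseteq R$ with probability at least $4^{-k}$. Place the colors one at a time, never decreasing the conditional expectation of the number of such indices. In polynomial time this yields a partition for which the disjoint sets
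\[
 A=\{v:L(v)\subseteq Q\},\qquad B=\{v:L(v)\subseteq R\}
\]
both have size at least $m/4^k$. Let $C=V\setminus(A\cup B)$. We have $F=F_QF_R$, where $F_Q(X)$ does not depend on $X\cap B$ and $F_R(X)$ does not depend on $X\cap A$. Hence
\[
 \Sigma=\sum_{Y\subseteq C}(-1)^{|Y|}
 \Bigl(\sum_{A'\subseteq A}(-1)^{|A'|}F_Q(Y\cup A')\Bigr)
 \Bigl(\sum_{B'\subseteq B}(-1)^{|B'|}F_R(Y\cup B')\Bigr).
\]
Tabulate $\ind$ on the subsets of $C\cup A$ and on the subsets of $C\cup B$, and evaluate this expression. The total time is $\Oh(2^{n-|B|}+2^{n-|A|})$.
\end{proof}

\section{The general algorithm}\label{sec:general}

\subsection{The star-packing lemma}

We pack stars with $D$ leaves each, in rounds of $t$ stars. No leaf is used twice, and the centers within one round are distinct. A center may return in later rounds, and may also be a leaf of another star.

\begin{lemma}[Star packing]\label{lem:packing}
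Let $0<\beta\leq1$ and let $S\subseteq V$ have size at least $\beta n$. Let $D,t$ be positive integers with $(D+1)t\leq\beta n/4$, and put $d=8D/\beta$. In polynomial time we can find one of the following:
\begin{enumerate}[label=(\alph*)]
\item a set $W$ of fewer than $t$ vertices, and at least $n/d^2$ vertices of $G-W$ whose closed neighborhoods in $G-W$ are pairwise disjoint and have size at most~$d$;
\item a set $Z$ of at most $n/D$ vertices, disjoint $t$-element sets $S_1,\dots,S_r\subseteq S$ with $rt\geq\beta n/2$, and a map $z:S_1\cup\dots\cup S_r\to Z$ that is injective on each $S_i$ and has $z(v)\in N(v)$ for all~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=S$. A \emph{round} sets $W=\varnothing$ and then repeats the following step as long as $|W|<t$ and the step is possible:
\begin{quote}
Pick a vertex $u\in V\setminus W$ with at least $D$ neighbors in~$U$. Add $u$ to~$W$, remove $D$ of these neighbors from~$U$, and set $z(v)=u$ for each removed~$v$.
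\end{quote}
The round is \emph{complete} if it ends with $|W|=t$. Run rounds until one is incomplete.

Suppose the complete rounds removed at least $\beta n/2$ vertices from~$U$. The $Dt$ vertices removed in one complete round split into $D$ sets of size~$t$, each containing one leaf of every star of that round. Let $S_1,\dots,S_r$ be all of these sets, and let $Z$ be their image under~$z$. Every vertex of $Z$ has at least $D$ preimages, so $|Z|\leq n/D$. This is~(b).

Otherwise, consider $U$ and $W$ at the end of the incomplete round. Then $|W|<t$ and
\[
 |U\setminus W|\geq\beta n/2-(D+1)t\geq\beta n/4 .
\]
Every vertex outside $W$ has fewer than $D$ neighbors in~$U$, so it lies in at most $D$ of the sets $N[v]\setminus W$ with $v\in U\setminus W$. The sizes of these sets therefore sum to at most $Dn$, and at most $Dn/d=\beta n/8$ of them exceed~$d$. At least $\beta n/8$ sets of size at most $d$ remain, and each meets at most $dD$ of them, itself included. A greedy choice gives at least $\beta n/(8dD)=n/d^2$ pairwise disjoint ones. This is~(a).
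\end{proof}

\subsection{The bootstrap}

\begin{theorem}[Bootstrap]\label{thm:bootstrap}
For every $j\in\{0,\dots,k\}$ and $0<\beta\leq1$ there is an $\eta>0$ such that instances in which at least $\beta n$ lists have size at most $j$ can be decided deterministically in $\Oh(2^{(1-\eta)n})$ time.
\end{theorem}

\begin{proof}
We use induction on~$j$. If $j=0$, some list is empty and we reject. Let $j\geq1$. Choose $0<\gamma\leq1/2$, depending only on~$k$, with $H(\gamma)\leq4^{-k-1}$. Let $\eta'$ be the constant given by the induction hypothesis for $j-1$ and $\gamma\beta/2$. Put
\[
 D=\Bigl\lceil\frac{2\log k}{\eta'}\Bigr\rceil,\qquad
 d=\frac{8D}{\beta},\qquad
 \delta=\frac{1}{2^{d+1}d^2\log k},\qquad
 t=\lfloor\delta n\rfloor .
\]
If $t=0$, then $n$ is bounded and we use brute force. Otherwise, since $(D+1)\delta\leq D/d\leq\beta/4$, we can apply Lemma~\ref{lem:packing} to $S=\{v:|L(v)|\leq j\}$.

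In outcome~(a), fix $W$ in all possible ways and decide each resulting instance by Lemma~\ref{lem:small}. The lemma applies because fixing $W$ deletes all edges that meet~$W$. Accept if any of these instances is colorable. As $n/(d^22^d)=2\delta n\log k$, the time is
\[
 \Oh\bigl(k^{\delta n}\,2^{n-2\delta n\log k}\bigr)\leq\Oh\bigl(2^{(1-\delta)n}\bigr).
\]

In outcome~(b), run the following two searches, and accept if either finds a colorable instance.
\begin{enumerate}
\item Fix $Z$ in all possible ways. Whenever the result has at least $\gamma\beta n/2$ lists of size at most $j-1$, decide it by induction. The time is
\[
 \Oh\bigl(k^{n/D}\,2^{(1-\eta')n}\bigr)\leq\Oh\bigl(2^{(1-\eta'/2)n}\bigr).
\]
\item For each $i\leq r$ and each $T\subseteq S_i$ with $|T|\geq(1-\gamma)t$, form new lists $L'$ by setting
\[
 L'(z(v))=L(z(v))\setminus L(v)\qquad(v\in T)
\]
and keeping all other lists. This is well defined because $z$ is injective on~$T$. Since $L'(v)\subseteq L(v)$, the lists $L'(z(v))$ and $L'(v)$ are disjoint for every $v\in T$. Decide $(G,L')$ by Lemma~\ref{lem:pairs} with the pairs $(z(v),v)$. As $r\leq n$, the time is
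\[
 \Oh\bigl(2^{H(\gamma)t}\,2^{n-(1-\gamma)t/4^k}\bigr)\leq\Oh\bigl(2^{n-t/4^{k+1}}\bigr).
\]
\end{enumerate}
All three running times are $\Oh(2^{(1-\eta)n})$ for $\eta=\min\{\eta'/2,\ \delta/4^{k+1}\}$.

It remains to check that the answer in outcome~(b) is correct. A coloring of any instance we examine is a coloring of the input, so acceptance is always right. Conversely, let $c$ be a coloring of the input. Call $v\in S_1\cup\dots\cup S_r$ \emph{hit} if $c(z(v))\in L(v)$.

If some $S_i$ has at most $\gamma t$ hit vertices, let $T$ consist of its other vertices. Then $c$ is a coloring of the corresponding instance $(G,L')$, so the second search accepts. Otherwise more than $\gamma rt\geq\gamma\beta n/2$ vertices are hit. When $Z$ is fixed according to~$c$, each hit vertex $v$ loses the color $c(z(v))$ and is left with at most $j-1$ colors. The resulting instance is therefore passed to the inductive algorithm. It has the coloring~$c$, so the first search accepts.
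\end{proof}

Algorithm~\ref{alg:main} collects the steps of the proof.

\medskip
\begin{algorithm}[H]
\caption{$\textsc{Color}(G,L,j,\beta)$}\label{alg:main}
\KwIn{An instance in which at least $\beta n$ lists have size at most $j$}
\lIf{$j=0$}{reject}
\lIf{$t=0$}{answer by brute force}
Pack stars with leaves in $\{v:|L(v)|\leq j\}$ by Lemma~\ref{lem:packing}\;
\eIf{the outcome is \textup{(a)}}{
  \lForEach{way of fixing $W$}{apply Lemma~\ref{lem:small}}
}{
  \ForEach{way of fixing $Z$ that leaves at least $\gamma\beta n/2$ lists of size at most $j-1$}{
    call \textsc{Color} on the result with parameters $j-1$ and $\gamma\beta/2$\;
  }
  \ForEach{$i\leq r$ and $T\subseteq S_i$ with $|T|\geq(1-\gamma)t$}{
    apply Lemma~\ref{lem:pairs} to $(G,L')$\;
  }
}
Accept if some call accepted, and reject otherwise\;
\end{algorithm}
\medskip

The main theorem is the last level of the induction.

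\begin{theorem}[$k$-Coloring and List Coloring]\label{thm:main}
For every $k\geq1$ there is an $\varepsilon_k>0$ such that $k$-list-coloring over an arbitrary palette, and in particular $k$-coloring, can be decided deterministically in $\Oh((2-\varepsilon_k)^n)$ time. If a coloring exists, one can be found within the same bound.
\end{theorem}

\begin{proof}
We may assume $k\geq2$. Apply Theorem~\ref{thm:bootstrap} with $j=k$ and $\beta=1$, and put $\varepsilon_k=2-2^{1-\eta}$. Ordinary $k$-coloring is the case in which all lists equal $\{1,\dots,k\}$. To find a coloring, go through the vertices and shrink each list to a single color that keeps the instance colorable. This takes at most $kn$ further calls.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Our proof does not improve the order of the saving. As in~\cite{Zam26}, the bound on $1/\varepsilon_k$ is a tower of height $O(k)$, and for ordinary $k$-coloring Pratt's approach gives better constants. Here the tower has a single source: the size $D$ of the stars is inversely proportional to the previous saving, while Lemma~\ref{lem:small} saves an amount exponentially small in~$d\geq D$. It would be interesting to find an equally short argument that avoids this loss.

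Both of our tools store exponentially large tables of~$\ind$. They therefore do not address the question, raised in~\cite{Zam26}, of beating $2^n$ in polynomial space.

\appendix

\section{Specifying the constants}\label{sec:constants}

This estimate is not needed for Theorem~\ref{thm:main}. We can take $\gamma=2^{-\Theta(k)}$. Starting from $(j,\beta)=(k,1)$, level $j$ of the recursion has $\beta=(\gamma/2)^{k-j}\geq2^{-O(k^2)}$. In one step of Theorem~\ref{thm:bootstrap} we therefore have $d\leq2^{O(k^2)}/\eta'$, and so
\[
 1/\eta\leq2^{C/\eta'}\qquad\text{for some }C=2^{O(k^2)}.
\]
Level $0$ allows $\eta=1$, and $2^{Cx}\leq2^{2^x}$ whenever $x\geq\max\{C,4\}$. After $k$ steps, $1/\eta$ is thus at most a tower of twos of height $O(k)$. The same holds for $1/\varepsilon_k$, since $\varepsilon_k=2-2^{1-\eta}\geq\eta$ for $0<\eta\leq1$.

\end{document}
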